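\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
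\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Whittaker expansions of small automorphic functions]{A short proof of the Whittaker expansion of minimal and next-to-minimal automorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi expressed minimal and next-to-minimal automorphic functions on split simply-laced groups, and their maximal parabolic Fourier coefficients, through degenerate Whittaker coefficients. We give a short self-contained proof of these formulas. Its analytic part rests on one abelian Fourier expansion, which replaces the reduction theory built on root exchange and quasi-Fourier coefficients. Its geometric part rests on the identity $(\ad f)^3=0$. One term of the original next-to-minimal formula counts characters infinitely often. We prove the formula with this term corrected, and for every quasi-abelian enumeration of the simple roots.
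\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Fix a number field $\K$ with adele ring $\A$, and a split simply-laced reductive $\K$-group $\mathbf G$. Let $G$ be a finite central extension of $\mathbf G(\A)$, and let $\Gamma\subset G$ be the image of a fixed splitting over $\mathbf G(\K)$. Unipotent subgroups are lifted to $G$ in the canonical way \cite[Appendix I]{MW}. An \emph{automorphic function} is a smooth function $\eta$ on $\Gamma\bs G$. No growth condition is imposed.

Piatetski-Shapiro \cite{PS} and Shalika \cite{Sha} recovered a cusp form on $\GL_n$ from its Whittaker coefficients. Analogous expansions were found for minimal representations of $E_6$ and $E_7$ in \cite{MS}, and for minimal and next-to-minimal representations of $\mathrm{SL}_n$ in \cite{AGKLP}; see also \cite{KP}. The general simply-laced case is the main result of \cite{GGKPS}, and we know of no other proof of it.

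That proof has two substantial ingredients. The first is the reduction theory of \cite{Red}, built on \cite{GGS1,GGS2}. There one moves a semisimple element $S$ along a line and follows the eigenspaces of $\ad S$ as they cross the value $1$. Each crossing calls for a root exchange \cite{GRS} and produces quasi-Fourier coefficients, which are treated by a second deformation. The second ingredient is a study of Levi orbits on characters, partly case by case.

We keep the line, but follow the eigenspaces as they cross the value $2$. A crossing is then an ordinary Fourier series whose terms are coefficients of the same kind (Lemma~\ref{lem:wall}). This one identity gives the vanishing theorem that we need (Proposition~\ref{prop:van}) and, after unfolding, the integral formula for next-to-minimal coefficients (Proposition~\ref{prop:int}). The geometry reduces to a computation of three brackets (Lemma~\ref{lem:cubic}). With these tools, the induction along a chain of Levi subgroups, which we take over from \cite{MS,GGKPS}, is immediate.

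No result of \cite{GGKPS,Red,GGS1,GGS2} is assumed. Beyond Fourier series and basic structure theory, we use only $\mathfrak{sl}_2$-triples and the list of the smallest nilpotent orbits, recalled in \S\ref{sec:small}.

The statements of \cite{GGKPS} need a few corrections, which are built into the theorems below. In particular, one sum there runs over too large an index set, and one integral can diverge. We give examples and a term-by-term comparison in \S\ref{sec:ex}. All references to \cite{GGKPS} are to the arXiv version of August 2019.

\subsection{Fourier coefficients associated to Whittaker pairs}

Let $\fg$ be the Lie algebra of $\mathbf G(\K)$. We identify it with its dual by a non-degenerate invariant form $(\ ,\ )$, and write $\gamma\cdot f$ for $\Ad(\gamma)f$. Fix a non-trivial character $\chi$ of $\A/\K$. For a subalgebra $\fu$ consisting of nilpotent elements, put $U=\exp\fu(\A)$ and give $[U]=\exp(\fu)\bs U$ volume one. If $(f,[\fu,\fu])=0$, put
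\[
\eta^{\fu,f}(g)=\int_{[U]}\eta(ug)\,\chi\bigl((f,\log u)\bigr)^{-1}\,du .
\]

Call $S\in\fg$ \emph{rational} if $\ad S$ is diagonalizable with rational eigenvalues, the \emph{$S$-weights}. We write $\fg^S_\lambda$, $\fg^S_{\ge\lambda}$, etc.\ for the corresponding sums of eigenspaces, and $\fg^f$ for the centralizer of $f$. A \emph{Whittaker pair} $(S,f)$ consists of a rational $S$ and an element $f\in\fg^S_{-2}$. It is \emph{neutral} if it extends to an $\mathfrak{sl}_2$-triple $(e,S,f)$. We work with the coefficients
\[
\cE_{S,f}=\eta^{\fu,f},\qquad \fu=\fg^S_{\ge2}.
\]
The coefficient $\cF_{S,f}$ of \cite{GGKPS} is defined with $\fg^S_{>1}\oplus(\fg^S_1\cap\fg^f)$ in place of $\fg^S_{\ge2}$. The two agree if the pair is neutral or if all $S$-weights are even, and only these cases occur in the theorems.

An element $f$ has \emph{rank} $0$, $1$ or $2$ if its complex orbit is zero, minimal or next-to-minimal, respectively. For $r\le2$ let $\cN_r$ be the set of elements of rank at most $r$. We say that $\eta$ has \emph{rank at most $r$} if its neutral coefficients with $f\notin\cN_r$ all vanish. Minimal automorphic functions have rank at most $1$, and next-to-minimal ones have rank at most $2$.

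Fix a split Cartan subalgebra $\fh$, with roots $\Phi$ and simple roots $\Pi$, and normalize $\langle\eps,\eps\rangle=2$ for $\eps\in\Phi$. Put $\fg_\eps^\times=\fg_\eps\setminus\{0\}$. For $J\subset\Pi$ let $\Phi_J$ be the subsystem spanned by $J$, let $L_J$ be the standard Levi subgroup, with Lie algebra $\fl_J$, and let $\Gamma(J)\subset L_J\cap\Gamma$ be generated by the groups $\exp\fg_\eps$, $\eps\in\Phi_J$. Choose $S^J\in\fh$ equal to $0$ on $J$ and to $2$ on $\Pi\setminus J$. Then $\fu_J=\fg^{S^J}_{\ge2}$ is the standard nilradical. Put
\[
\cW^J_f=\cE_{S^J,f},\qquad \cW_f=\cW_f^{\emptyset}.
\]
The $\cW_f$ are the \emph{Whittaker coefficients}, the $\cW_f^{\Pi\setminus\alpha}$ are the \emph{maximal parabolic coefficients}, and $\cW_0^\Pi=\eta$.

\subsection{Statement of Theorem \ref{thm:A}}

Let $\beta\in J\subset\Pi$. The \emph{level} of a root of $\Phi_J$ is its coefficient on $\beta$. We call $\beta$ \emph{abelian} in $J$ if no root has level at least $2$, and \emph{Heisenberg} in $J$ if exactly one root $\theta$ does. Let $\cA(J,\beta)$ be a set of representatives for $Q\bs\Gamma(J\setminus\beta)$, where $Q$ is the stabilizer of the line $\fg_{-\beta}$. If $\beta$ is abelian, put $\cB(J,\beta)=\emptyset$. If it is Heisenberg, let $\gamma_\beta\in\Gamma(J)$ represent $s_\beta s_\theta s_\beta$ and put
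\[
\cB(J,\beta)=\Omega\gamma_\beta,\qquad
\Omega=\exp\bigoplus_{\substack{\eps\in\Phi_J,\ \eps<0\\ \langle\eps,\beta\rangle=1}}\fg_\eps .
\]

An enumeration $I=(\beta_1,\dots,\beta_m)$ of a subset of $\Pi$ is \emph{quasi-abelian} if each $\beta_i$ is abelian or Heisenberg in $I_i=\{\beta_1,\dots,\beta_i\}$. The Bourbaki numbering on each component is an example, and the property passes to subsequences. With $\cA_i=\cA(I_i,\beta_i)$ and $\cB_i=\cB(I_i,\beta_i)$, put
\begin{equation}\label{eq:C}
C^I_\psi(g)=\cW_\psi(g)+\sum_{i=1}^m\ \sum_{\gamma\in\cA_i\sqcup\cB_i}\ \sum_{\varphi\in\fg^\times_{-\beta_i}}\cW_{\psi+\varphi}(\gamma g).
\end{equation}

Next let $f\in\fg^{S^J}_{-2}$ have rank two. Suppose that $\gamma=w\tilde\gamma$, where $\tilde\gamma\in L_J\cap\Gamma$ and $w\in\Gamma$ normalizes $\fh$. We say that $\gamma$ \emph{standardizes} $f$ if $\gamma\cdot f\in\fg^\times_{-\alpha'}+\fg^\times_{-\alpha''}$ for orthogonal simple roots $\alpha',\alpha''$. Let $\fv_\gamma$ be the sum of the negative root spaces contained in $\gamma\cdot\fu_J$, and put
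\begin{equation}\label{eq:I}
\cI^J_f(g)=\int_{V_\gamma}\cW_{\gamma\cdot f}(v\gamma g)\,dv .
\end{equation}
This adelic integral is an iterated one, in the order given in \eqref{eq:iter}. We say that it \emph{converges} if each successive integral converges absolutely for all $g$. We call $\gamma$ \emph{admissible} if $\fv_\gamma\cap\fg^{\gamma\cdot f}=0$.

\begin{maintheorem}\label{thm:A}
Let $\eta$ have rank at most $r\in\{1,2\}$. Let $\alpha\in\Pi$, $J=\Pi\setminus\alpha$ and $f\in\fg^{S^J}_{-2}$.
\begin{enumerate}[(i)]
\item The restriction of $\cW^J_0$ to $L_J$ has rank at most $r$.
\item If $f$ has rank one, then $\psi=\gamma_0\cdot f\in\fg^\times_{-\alpha}$ for some $\gamma_0\in L_J\cap\Gamma$. For every such $\gamma_0$, and every quasi-abelian enumeration $I$ of the simple roots orthogonal to $\alpha$,
\[
\cW^J_f(g)=C^I_\psi(\gamma_0g).
\]
If $r=1$, the right-hand side is $\cW_\psi(\gamma_0g)$.
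\item If $f$ has rank two, then it is standardized by an admissible element. The integral \eqref{eq:I} converges for every admissible $\gamma$, and whenever it converges it equals $\cW^J_f(g)$.
\item If $f\notin\cN_r$, then $\cW^J_f=0$.
\end{enumerate}
\end{maintheorem}

\subsection{Statement of Theorem \ref{thm:B}}

Let $I=(\beta_1,\dots,\beta_n)$ be a quasi-abelian enumeration of $\Pi$. Let $I_i^\perp$ be the subsequence of $(\beta_1,\dots,\beta_{i-1})$ orthogonal to $\beta_i$. Let $\fx_i$ be the sum of the spaces $\fg_{-\eps}$, where $\eps\in\Phi_{I_i}$ has level one with respect to $\beta_i$, and let $\fx_i^\perp$ be the part of this sum with $\eps\perp\beta_i$. Put
\[
X_i=\{f\in\fx_i\text{ of rank two}\},\qquad X_i^\perp=\{x\in\fx_i^\perp\text{ of rank one}\}.
\]

\begin{maintheorem}\label{thm:B}
If $\eta$ has rank at most $2$, then $\cW_0^{I_i}=\cW_0^{I_{i-1}}+\eta_i+\eta_i'$ for every $i$, where
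\begin{align*}
\eta_i(g)&=\sum_{\gamma\in\cA_i}\ \sum_{\varphi\in\fg^\times_{-\beta_i}}C^{I_i^\perp}_\varphi(\gamma g)+\sum_{f\in X_i}\cI^{I_{i-1}}_f(g),\\
\eta_i'(g)&=\sum_{\gamma\in\cB_i}\ \sum_{\varphi\in\fg^\times_{-\beta_i}}\Bigl(C^{I_i^\perp}_\varphi(\gamma g)+\sum_{x\in X_i^\perp}\cI^{I_{i-1}}_{\varphi+x}(\gamma g)\Bigr),
\end{align*}
and the integrals are formed with any admissible standardizing elements. Consequently $\eta$ is given in terms of its Whittaker coefficients by
\begin{equation}\label{eq:main}
\eta=\cW_0+\sum_{i=1}^n(\eta_i+\eta_i').
\end{equation}
If $\eta$ has rank at most $1$, this reduces to $\eta=C^I_0$.
\end{maintheorem}

The sums are nested as written. Each is part of the Fourier series of a smooth function, so it converges absolutely once the sums inside it have been evaluated.

\subsection{Statements of Theorems \ref{thm:C} and \ref{thm:D}}

The next theorem describes the index sets $X_i$ and $X_i^\perp$. It applies to all the roots called \emph{nice} in \cite{GGKPS}, namely the abelian roots and the Heisenberg roots of type $E$.

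\begin{maintheorem}\label{thm:C}
Suppose that, in the diagram of $I_i$, the root $\beta_i$ has at most one neighbour or lies in a component of type $A$. If $\fx_i^\perp=0$, then $X_i=X_i^\perp=\emptyset$. Otherwise choose any root $\delta$ with $\fg_{-\delta}\subset\fx_i^\perp$, and let $\cM_i$ be a set of representatives for $Q'\bs\Gamma(I_i^\perp)$, where $Q'$ is the stabilizer of $\fg_{-\delta}$. Then
\[
X_i=\Gamma(I_{i-1})\cdot(\fg^\times_{-\beta_i}+\fg^\times_{-\delta}),\qquad
X_i^\perp=\bigsqcup_{\mu\in\cM_i}\mu^{-1}\cdot\fg^\times_{-\delta},
\]
and the same $w$ can be used in all the integrals in $\eta_i$ and $\eta_i'$.
\end{maintheorem}

\begin{maintheorem}\label{thm:D}
Let $r\in\{1,2\}$, and suppose that $\Pi$ is not a set of at most $r$ mutually orthogonal roots. Then every cuspidal automorphic function of rank at most $r$ is zero.
\end{maintheorem}

\subsection{Structure of the paper}

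In \S\ref{sec:prel} we prove the geometric and analytic tools. Theorem~\ref{thm:A} is proved in \S\ref{sec:A}, and the other theorems in \S\ref{sec:B}. The examples in \S\ref{sec:ex} are not used in the proofs.

\section{Definitions and preliminaries}\label{sec:prel}

We use two elementary rules. First, for $\gamma\in\Gamma$ a change of variables gives
\begin{equation}\label{eq:conj}
\eta^{\fu,f}(g)=\eta^{\gamma\cdot\fu,\,\gamma\cdot f}(\gamma g).
\end{equation}
Second, let $[\fu,\fu]\subset\fu'\subset\fu$ and $(f,[\fu,\fu])=0$. If a subspace $\fy\subset\fg$ is orthogonal to $\fu'$ and dual to $\fu/\fu'$, then
\begin{equation}\label{eq:four}
\eta^{\fu',f}=\sum_{y\in\fy}\eta^{\fu,f+y}.
\end{equation}
This is the Fourier series, at the identity, of the smooth function $u\mapsto\chi((f,\log u))^{-1}\eta^{\fu',f}(ug)$ on the compact abelian group $[U/U']$. It converges absolutely and locally uniformly in $g$.

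\subsection{Minimal and next-to-minimal elements}\label{sec:small}

Fix an embedding $\K\subset\C$. A non-zero complex nilpotent orbit is \emph{minimal} if its boundary is $\{0\}$. A larger orbit is \emph{next-to-minimal} if its boundary consists of $0$ and minimal orbits; as in \cite{GGKPS}, the regular orbit of a component of type $A_2$ is excluded. Thus $\cN_2$ is closed, and no orbit of rank two lies in the boundary of an orbit in $\cN_2$.

In the classification of nilpotent orbits and their closures (\cite[Chapters 6 and 8]{CM}, \cite[\S13.4]{Car}), these are the orbits with Bala--Carter labels $A_1$ and $2A_1$. Explicitly:
\begin{quote}
For $k\le2$, an element has rank $k$ if and only if it is conjugate over $\C$ to a sum of $k$ non-zero root vectors with mutually orthogonal roots. A sum of three such vectors has label $3A_1$ and is not in $\cN_2$.
\end{quote}
If $\beta\perp\delta$, the weights of $\beta^\vee$ and of $\beta^\vee+\delta^\vee$ on $\fg$ lie between $-2$ and $2$. Hence $(\ad f)^3=0$ for every $f\in\cN_2$.

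\begin{lemma}\label{lem:cubic}
Let $f=\varphi+x_0+x_1\in\cN_2$, where $\varphi\in\fg^\times_{-\beta}$ for a root $\beta$, the element $x_0$ commutes with $\fg_{\pm\beta}$, and $x_1$ has $\beta^\vee$-weight $1$. Then $x_1=0$.
\end{lemma}

\begin{proof}
Take $e\in\fg_\beta$ with $[e,\varphi]=\beta^\vee$. Then
\[
[f,e]=-\beta^\vee,\qquad(\ad f)^2e=x_1-2\varphi,\qquad 0=(\ad f)^3e=3[\varphi,x_1]+[x_0,x_1].
\]
The last two terms have weights $-1$ and $1$, so $[\varphi,x_1]=0$. But $\ad\varphi$ is injective in weight $1$.
\end{proof}

The next lemma gives a normal form of the kind known for abelian nilradicals \cite{RRS}. Its first step is as in \cite[\S3.4]{GGKPS}, and part (ii) is classical \cite{ABS}.

\begin{lemma}\label{lem:normal}
Let $R$ be the intersection of $\Phi$ with a linear subspace, let $S\in\fh$ be rational, and put $R_k=\{\eps\in R:\eps(S)=k\}$.
\begin{enumerate}[(i)]
\item Let $\psi$ be a sum of $j\ge0$ non-zero root vectors whose roots are orthogonal to each other and to $R$. Let $x\in\bigoplus_{\eps\in R_2}\fg_{-\eps}$ satisfy $\psi+x\in\cN_2$. Then the group generated by the $\exp\fg_\eps$, $\eps\in R_0$, conjugates $x$ to a sum of at most $2-j$ root vectors with mutually orthogonal roots.
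\item If $S$ takes even values on $R$, and $R_0$ has corank at most one in $R$, then the Weyl group of $R_0$ has at most one orbit on $R_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\ne0$, it has a component $\varphi\in\fg^\times_{-\beta}$ with $\beta\in R_2$. Write $x=\varphi+x_{-1}+x_0+x_1$ according to $\beta^\vee$-weights. If $\eps\in R_2$ and $\langle\eps,\beta\rangle=1$, then $\beta-\eps\in R_0$ and $[\fg_{\beta-\eps},\varphi]=\fg_{-\eps}$. So $[Y,\varphi]=-x_{-1}$ for some $Y$ in the sum of these spaces $\fg_{\beta-\eps}$. After conjugating by $\exp Y$, which fixes $\psi$, we have $x_{-1}=0$. Lemma~\ref{lem:cubic} then gives $x_1=0$.

Now repeat the argument with $(\psi+\varphi,\,R\cap\beta^\perp,\,x_0)$ in place of $(\psi,R,x)$. In the end $\psi+x$ is a sum of root vectors with mutually orthogonal roots. The torus scales these independently and $\cN_2$ is closed, so there are at most two of them.

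(ii) Assume $R_2\ne\emptyset$, and choose a base of $R$ on which $S\ge0$. Then $S$ equals $2$ on one simple root $\beta$ and $0$ on the others. Let $\eps\in R_2$ have minimal height in its orbit. Then $\langle\eps,\alpha\rangle\le0$ for all simple $\alpha\ne\beta$, and $\eps-\beta$ is a sum of such roots. Hence $2=\langle\eps,\eps\rangle\le\langle\eps,\beta\rangle$, which forces $\eps=\beta$.
\end{proof}

\subsection{Relating different Whittaker pairs}

All parameters $s,t$ below are rational. The conjugation argument in the next proof is the usual one for Slodowy slices; compare \cite{GG} and \cite[Appendix B]{Red}. Its use along a line of filtrations is similar to the ``descent and recovery'' method for $p$-adic groups \cite{DeB}.

\begin{lemma}\label{lem:wall}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple. Let $S,Z$ be commuting rational elements such that $S-h$ and $Z$ commute with the triple. Put $\fd=\fg^S_0\cap\fg^Z_{>0}$, and let $\Delta$ be the stabilizer of $f$ in $\exp\fd$. Assume that either
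\begin{enumerate}[(a)]
\item $S=h+tZ$ with $t\ge0$, or
\item $f$ has rank two, and $\cE_{S,f'}=0$ for all $f'\in\fg^S_{-2}\setminus\cN_2$.
\end{enumerate}
Then, for all sufficiently small $s>0$,
\[
\cE_{S+sZ,f}(g)=\sum_{\gamma\in\Delta\bs\exp\fd}\cE_{S,f}(\gamma g).
\]
\end{lemma}

\begin{proof}
The algebra $\fg^{S+sZ}_{\ge2}$ is obtained from $\fg^S_{\ge2}$ by omitting the summand $\fg^S_2\cap\fg^Z_{<0}$, whose dual is $\fy=\fg^S_{-2}\cap\fg^Z_{>0}$. By \eqref{eq:four},
\[
\cE_{S+sZ,f}=\sum_{y\in\fy}\cE_{S,f+y}.
\]
The group $\exp\fd$ acts on $f+\fy$. By \eqref{eq:conj}, it suffices to show that $f+y$ lies in the orbit of $f$ whenever $\cE_{S,f+y}\ne0$.

Both summands of $\fg=[\fg,f]\oplus\fg^e$ are stable under $\ad S$ and $\ad Z$, so $\fy=[\fd,f]\oplus(\fy\cap\fg^e)$. If $Y\in\fd$ has $Z$-weight $d$, then conjugation by $\exp Y$ changes $f+y$ by $[Y,f]$ and by terms of $Z$-weight greater than $d$. Treating the weights in increasing order, we may therefore assume $y\in\fy\cap\fg^e$. We claim that then $y=0$.

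In case (a), the $h$-weights are negative on $\fy$ and non-negative on $\fg^e$, so the claim holds. In case (b), $f+y\in\cN_2$. Over $\C$, the flow of $-Z$ contracts $f+y$ to $f$ inside $f+\fg^e$. Since $f$ has rank two, it follows that $f+y$ lies in the complex orbit $\mathcal O$ of $f$. But $f$ is an isolated point of $\mathcal O\cap(f+\fg^e)$, because the tangent spaces $[\fg,f]$ and $\fg^e$ meet only in zero. Hence $y=0$.
\end{proof}

Case (a) gives a variant of \cite[Theorem C]{GGS1} in which the integration is over a smaller group.

\begin{prop}\label{prop:van}
If $\eta$ has rank at most $r$, then $\cE_{S,f}=0$ for every Whittaker pair with $f\notin\cN_r$.
\end{prop}

\begin{proof}
There is a triple $(e,h,f)$ with $h\in\fg^S_0$ and $e\in\fg^S_2$. Indeed, take for $h$ the component of weight $0$ of any neutral element for $f$, complete $(h,f)$ to a triple by Morozov's lemma \cite[\S11]{Bou}, and replace $e$ by its component of weight $2$. Then $Z=S-h$ commutes with the triple.

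Put $S_t=h+tZ$. The algebra $\fg^{S_t}_{\ge2}$ is constant between finitely many rational values of $t$, and $\cE_{S_t,f}$ vanishes at $t=0$ by hypothesis. For small $s>0$, vanishing at $t$ implies vanishing at $t+s$, by Lemma~\ref{lem:wall}(a). Vanishing at $t-s$ implies vanishing at $t$, because $\fg^{S_{t-s}}_{\ge2}\subset\fg^{S_t}_{\ge2}$. So $\cE_{S_t,f}$ vanishes at $t=1$.
\end{proof}

\emph{From now on $\eta$ has rank at most $2$.} Case (b) gives the integral formula.

\begin{prop}\label{prop:int}
Let $\alpha',\alpha''$ be orthogonal simple roots and $\psi\in\fg^\times_{-\alpha'}+\fg^\times_{-\alpha''}$. Let $H\in\fh$ have even weights, with $\alpha'(H)=\alpha''(H)=2$, and let $\fv$ be the sum of the negative root spaces in $\fg^H_{\ge2}$. Then
\[
\cE_{H,\psi}(g)=\int_V\cW_\psi(vg)\,dv
\]
whenever the integral converges, and it converges if $\fv\cap\fg^\psi=0$. In particular,
\begin{equation}\label{eq:top}
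\cW^J_\psi=\cW_\psi\qquad\text{if }\alpha',\alpha''\notin J .
\end{equation}
\end{prop}

\begin{proof}
Put $S_0=S^\emptyset$, $Z=H-S_0$ and $S_t=S_0+tZ$ for $0\le t\le1$. Define
\[
\fv_t=\fv\cap\fg^{S_t}_{>0},\qquad\fd_t=\fv\cap\fg^{S_t}_0,\qquad\fr_t=\fv_t+\fg^{S_t}_{\ge2}.
\]
Since $\psi$ is orthogonal to $\fv$ and to $\fg^{S_t}_{>2}$, we can form
\[
F_t(g)=\eta^{\fr_t,\psi}(g)=\int_{[V_t]}\cE_{S_t,\psi}(vg)\,dv .
\]
Then $F_0=\cW_\psi$ and $F_1=\cE_{H,\psi}$, and $F_t$ is constant between finitely many values of $t$. The $Z$-weights on $\fv$ are positive, so for small $s>0$ we have $\fv_{t-s}=\fv_t$ and $\fv_{t+s}=\fv_t\rtimes\fd_t$.

Let $\eps$ be a root with $\eps(Z)>0$. If $t>0$ and $\eps(S_t)=2$, then $\eps(S_0)<2\le\eps(H)$. If $t<1$ and $\eps(S_t)=0$, then $\eps(S_0)\le0<\eps(H)$. In both cases $\fg_\eps\subset\fv$. The first case shows that $\fr_{t-s}=\fr_t$, and so $F_{t-s}=F_t$. The second shows that $\fd_t=\fg^{S_t}_0\cap\fg^Z_{>0}$.

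By Proposition~\ref{prop:van}, Lemma~\ref{lem:wall}(b) applies to $S_t$, $Z$ and $\psi$, with $h=\alpha'^\vee+\alpha''^\vee$. Unfolding its absolutely convergent series gives
\[
F_{t+s}(g)=\int_{[V_{t+s}]}\ \sum_{\gamma\in\Delta\bs\exp\fd_t}\cE_{S_t,\psi}(\gamma vg)\,dv=\int_{\Delta\bs D_t}F_t(ug)\,du ,
\]
and the last integral converges absolutely. If $\fv\cap\fg^\psi=0$, then $\Delta=1$. If $\Delta\ne1$, it is infinite, and a $\Delta$-invariant function is integrable on $D_t$ only if it is zero. So in all cases $F_{t+s}(g)=\int_{D_t}F_t(ug)\,du$, provided that this integral converges absolutely.

Let $t_1<\dots<t_k$ be the values at which $\fd_t\ne0$. Then $V=D_{t_1}\cdots D_{t_k}$, with the product measure, and we have shown that
\begin{equation}\label{eq:iter}
\cE_{H,\psi}(g)=\int_{D_{t_k}}\!\cdots\int_{D_{t_1}}\cW_\psi(u_1\cdots u_kg)\,du_1\cdots du_k .
\end{equation}
For \eqref{eq:top}, take $H=S^J$, so that $\fv=0$.
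\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Coefficients of rank two}

\begin{lemma}\label{lem:two}
Part (iii) of Theorem \ref{thm:A} holds for every $J\subset\Pi$.
\end{lemma}

\begin{proof}
If $\gamma$ standardizes $f$, apply \eqref{eq:conj} and then Proposition~\ref{prop:int} with $H=\gamma\cdot S^J$. It remains to find an admissible $\gamma$.

By Lemma~\ref{lem:normal}(i) we may assume that $f\in\fg^\times_{-\beta}+\fg^\times_{-\delta}$ with $\beta\perp\delta$. Put $h=\beta^\vee+\delta^\vee$, and choose a rational $z\in\fh$ on which $\pm\beta,\pm\delta$ vanish and no other root does. Call a root $\eps$ positive if
\[
\bigl(\eps(S^J-h),\ \eps(z),\ \eps(h)\bigr)
\]
is lexicographically positive. Then $\beta$ and $\delta$ are simple, since they are the only positive roots whose first two entries vanish. A negative root $\eps$ with $\eps(S^J)\ge2$ has $\eps(h)\ge2$, and $\ad f$ is injective on $\fg^h_{\ge2}$. So any $w$ that carries this positive system to the standard one is admissible. Note that the choice of $w$ depends only on $J$, $\beta$ and $\delta$.
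\end{proof}

\subsection{Removing one simple root}

Let $\beta\in J\subset\Pi$, and put $J'=J\setminus\beta$ and $J^\perp=J\cap\beta^\perp$. Let $\fx$ be the sum of the $\fg_{-\eps}$ with $\eps\in\Phi_J$ of level one, and let $\fx^\perp$ be the part with $\eps\perp\beta$. Lemma~\ref{lem:normal}, with $R=\Phi_J$ and $S=S^{J'}$, shows that
\begin{equation}\label{eq:one}
\{x\in\fx\text{ of rank one}\}=\bigsqcup_{\gamma\in\cA(J,\beta)}\gamma^{-1}\cdot\fg^\times_{-\beta}.
\end{equation}

\begin{lemma}\label{lem:perp}
For $\varphi\in\fg^\times_{-\beta}$ we have $\cW^{J'}_\varphi=\cW^{J^\perp}_\varphi$.
\end{lemma}

\begin{proof}
Let $\eps$ be a positive root in $\Phi_{J'}\setminus\Phi_{J^\perp}$. The sum of its coefficients on the neighbours of $\beta$ is positive and equals $-\langle\eps,\beta\rangle$. Hence $\langle\eps,\beta\rangle=-1$ and $\eps(S^{J^\perp})=2$. So \eqref{eq:four} applies to $\fu_{J'}\subset\fu_{J^\perp}$ and gives $\cW^{J'}_\varphi=\sum_y\cW^{J^\perp}_{\varphi+y}$, where every $y$ has $\beta^\vee$-weight $1$. By Proposition~\ref{prop:van} and Lemma~\ref{lem:cubic}, only $y=0$ contributes.
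\end{proof}

The Heisenberg part of the next expansion is a form of the one in \cite[\S5]{Red}.

\begin{lemma}\label{lem:step}
Let $\beta$ be abelian or Heisenberg in $J$. Let $\psi=0$, or let $\psi\in\fg^\times_{-\alpha}$ for a simple root $\alpha\perp J$. Then
\begin{equation}\label{eq:step}
\cW^J_\psi(g)=\sum_{x\in\fx}\cW^{J'}_{\psi+x}(g)+\sum_{\gamma\in\cB(J,\beta)}\ \sum_{\varphi\in\fg^\times_{-\beta}}\ \sum_{x\in\fx^\perp}\cW^{J'}_{\psi+\varphi+x}(\gamma g).
\end{equation}
\end{lemma}

\begin{proof}
If $\beta$ is abelian, this is \eqref{eq:four}. Let $\beta$ be Heisenberg. As $\theta$ is the only root of its level, it is orthogonal to $J'$, and then $\langle\theta,\theta\rangle=2$ gives $\langle\theta,\beta\rangle=1$. So $\gamma_\beta$ interchanges $\theta$ and $\beta$. Note that $\Gamma(J)$ fixes $\psi$ and normalizes $\fu_J$.

Expand $\cW^J_\psi$ along $\fg_\theta$. The constant term, expanded further to $\fu_{J'}$, is the first sum in \eqref{eq:step}. By \eqref{eq:conj}, the other terms are
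\[
\eta^{\fu_J+\fg_\beta,\,\psi+\varphi}(\gamma_\beta g),\qquad\varphi\in\fg^\times_{-\beta}.
\]

Let $B$ be the set of positive $\eps\in\Phi_J$ with $\langle\eps,\beta\rangle=1$, and put $\fa=\fu_J\oplus\fg_\beta\oplus\bigoplus_{\eps\in B}\fg_\eps$. The only root of $\beta^\vee$-weight at least $2$ is the simple root $\beta$. Hence $\fa/\fu_J$ is abelian and $\Omega$ normalizes $\fa$. The roots of $\Omega$ are the $\beta-\eps$ with $\eps\in B$. For $\omega=\exp Y\in\Omega$, the elements $\omega^{-1}\cdot\varphi$ and $\varphi-[Y,\varphi]$ define the same functional on $\fa$, and $[Y,\varphi]$ runs once through $\bigoplus_{\eps\in B}\fg_{-\eps}$. So \eqref{eq:four} and \eqref{eq:conj} give
\[
\eta^{\fu_J+\fg_\beta,\,\psi+\varphi}(g)=\sum_{\omega\in\Omega}\eta^{\fa,\psi+\varphi}(\omega g).
\]
The resulting double sum over $\varphi$ and $\omega$ is part of the Fourier series of $\cW^J_\psi$ along $\fa/\fu_J$, so it can be taken in either order.

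Finally, $[\fu_{J'},\fu_{J'}]\subset\fa\subset\fu_{J'}$, because $\theta\in B$. Therefore $\eta^{\fa,\psi+\varphi}=\sum\cW^{J'}_{\psi+\varphi+x+x_1}$, where $x\in\fx^\perp$, and $x_1\in\fx$ has $\beta^\vee$-weight $1$. By Proposition~\ref{prop:van} and Lemma~\ref{lem:cubic}, only $x_1=0$ contributes.
\end{proof}

\subsection{End of the proof}

Part (iv) is Proposition~\ref{prop:van}, and part (iii) is Lemma~\ref{lem:two}.

For (i), let $(h,f)$ be a neutral pair in $\fl_J$ at which $\cW^J_0$ has a non-zero coefficient. After conjugation by $L_J\cap\Gamma$ we may assume $h\in\fh$. For large $t$ this coefficient is $\cE_{h+tS^J,f}$, so $f\in\cN_r$. By Lemma~\ref{lem:normal}(i), with $R=\Phi_J$ and $S=h$, the element $f$ is $L_J$-conjugate to a sum of root vectors with mutually orthogonal roots. So it has the same rank in $\fl_J$ as in $\fg$.

For (ii), $\gamma_0$ exists by \eqref{eq:one}. Write $I=(\beta_1,\dots,\beta_m)$. By \eqref{eq:conj} and Lemma~\ref{lem:perp}, $\cW^J_f(g)=\cW^{I_m}_\psi(\gamma_0g)$. Apply \eqref{eq:step} to $\beta_i\in I_i$. Since $\psi\ne0$, Proposition~\ref{prop:van} and Lemma~\ref{lem:normal}(i) leave only the $x$ of rank at most one in the first sum, and only $x=0$ in the second. By \eqref{eq:one}, \eqref{eq:conj} and \eqref{eq:top},
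\[
\cW^{I_i}_\psi(g)=\cW^{I_{i-1}}_\psi(g)+\sum_{\gamma\in\cA_i\sqcup\cB_i}\ \sum_{\varphi\in\fg^\times_{-\beta_i}}\cW_{\psi+\varphi}(\gamma g).
\]
Summing over $i$ gives $\cW^{I_m}_\psi=C^I_\psi$. If $r=1$, every $\cW_{\psi+\varphi}$ vanishes by Proposition~\ref{prop:van}. \qed

\section{Proof of Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D}}\label{sec:B}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply \eqref{eq:step} to $\beta_i\in I_i$ with $\psi=0$. By Proposition~\ref{prop:van}, only $x$ of rank $0$, $1$ or $2$ contribute to the first sum, and those of rank one are listed in \eqref{eq:one}. By Lemma~\ref{lem:normal}(i), only $x=0$ and $x\in X_i^\perp$ contribute to the second sum. It remains to substitute
\[
\cW^{I_{i-1}}_\varphi=\cW^{I_i^\perp}_\varphi=C^{I_i^\perp}_\varphi\quad(\varphi\in\fg^\times_{-\beta_i}),\qquad
\cW^{I_{i-1}}_f=\cI^{I_{i-1}}_f\quad(f\text{ of rank two}).
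\]
The first equality is Lemma~\ref{lem:perp} and the third is Lemma~\ref{lem:two}. The second was shown in the proof of Theorem~\ref{thm:A}(ii), by an argument valid for any set of simple roots orthogonal to $\beta_i$. Summing over $i$ gives \eqref{eq:main}. If $\eta$ has rank at most one, all Whittaker coefficients of rank two vanish, and what remains is $C^I_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $S=S^{I_{i-1}}$. By Lemma~\ref{lem:normal} for $\Phi_{I_i}$, every $f\in X_i$ is $\Gamma(I_{i-1})$-conjugate into $\fg^\times_{-\beta_i}+\fg^\times_{-\eps}$ for some $\fg_{-\eps}\subset\fx_i^\perp$. Now let $R=\Phi_{I_i}\cap\beta_i^\perp$. Then $R_0=\Phi_{I_i^\perp}$ has rank $i-1-d$, where $d$ is the number of neighbours of $\beta_i$. The rank of $R$ is at most $i-1$, and it is $i-2$ if $d=2$ in type $A$. So $R_0$ has corank at most one in $R$, and Lemma~\ref{lem:normal} for $R$ gives both formulas. The last assertion was noted in the proof of Lemma~\ref{lem:two}.
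\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Every non-zero Whittaker coefficient in \eqref{eq:main} has a character supported on at most $r$ mutually orthogonal simple roots. Some simple root $\alpha$ is not among them, so this coefficient is an integral of the constant term $\cW_0^{\Pi\setminus\alpha}$, which vanishes.
\end{proof}

\section{Detailed examples}\label{sec:ex}

\subsection{Examples for $\GL_4$ and $\GL_6$}\label{sec:GL}

\subsubsection*{The deformation}
In Proposition~\ref{prop:int} take $\mathbf G=\GL_4$, $(\alpha',\alpha'')=(\alpha_1,\alpha_3)$ and $H=\diag(1,-1,1,-1)$. Then $\fv=\fg_{-\alpha_2}$ and $S_t=\diag(3-2t,\,1-2t,\,2t-1,\,2t-3)$. At $t=0$ the root $\alpha_2$ leaves $\fg^{S_t}_{\ge2}$, and only its trivial character contributes. At $t=1/2$ the roots $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$ leave, and the contributing characters form one free orbit of $\exp\fv$. The sum over this orbit unfolds $[V]$ to $V\cong\A$.

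\subsubsection*{The sum over characters of rank two}
Take $\mathbf G=\GL_4$ and $\beta_3=\alpha_2$, and let $\delta$ be the highest root. Then $X_3$ is the set of invertible $2\times2$ matrices over $\K$. In place of our sum over $X_3$, \cite[Theorems D and E]{GGKPS} has one half of a sum over triples $(\gamma,\varphi,\varphi')$. Here $\gamma$ runs over $\GL_2(\K)\times\GL_2(\K)$ modulo the diagonal torus, $\varphi\in\fg^\times_{-\alpha_2}$ and $\varphi'\in\fg^\times_{-\delta}$.

Such a triple amounts to an ordered pair of matrices of rank one with invertible sum $f=\gamma^{-1}\cdot(\varphi+\varphi')$, and it contributes $\cW^{I_2}_f(g)$. Each $f$ comes from infinitely many pairs, namely $(pf,(1-p)f)$ for every idempotent $p$ of rank one. Moreover $\cW^{I_2}_f\ne0$ for every next-to-minimal $\eta$, since it is a neutral coefficient for the unique next-to-minimal orbit. So the printed series repeats a non-zero term infinitely often. The correct formula has one triple for each $f$ and no factor $1/2$.

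\subsubsection*{A divergent integral}
Take $\mathbf G=\GL_6$, $\psi\in\fg^\times_{-\alpha_1}+\fg^\times_{-\alpha_3}$ and $H=\diag(1,-1,1,-1,-1,1)$, which is a Weyl conjugate of $S^{\Pi\setminus\alpha_3}$. By \eqref{eq:top}, $\cW_\psi=\cW_\psi^{\{\alpha_5\}}$. This function is left invariant under the infinite discrete subgroup $\exp\fg_{-\alpha_5}$ of $V$, so $\int_V|\cW_\psi(vg)|\,dv=\infty$ whenever $\cW_\psi(g)\ne0$. This is why Theorem~\ref{thm:A}(iii) contains a convergence condition, which is absent from \cite[Theorem C(iii)]{GGKPS}.

\subsection{Comparison with related results in the literature}

Theorem~\ref{thm:A} for $r=1$ and $r=2$ gives Theorems A and C of \cite{GGKPS}, and the formula $\eta=C^I_0$ is their Theorem B.

Their Theorem D is \eqref{eq:step} for $J=\Pi$ and $\psi=0$, with the index sets described by \eqref{eq:one} and Theorem~\ref{thm:C}. Their root $\delta_\alpha$ is one choice of our $\delta$. In case (i) of that theorem, $\alpha$ is abelian and $\langle\alpha,\alpha_{\max}\rangle>0$. Then $\langle\alpha,\eps\rangle\ge\langle\alpha,\alpha_{\max}\rangle>0$ for every root $\eps$ of level one, so $\fx^\perp=0$.

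Their Theorem E is \eqref{eq:main}, and their Theorem F is the step $i=n$ of Theorem~\ref{thm:B}. In their notation, the two sums in $\eta_i$ are $A_i+\sum_jA_{ij}$ and the corrected $A_{ii}$, and the two parts of $\eta_n'$ are $B_n+\sum_jB_{nj}$ and $B_{nn}$. We keep these terms nested. Unlike their Theorem E, our formula allows Heisenberg roots of type $D$, and Heisenberg roots at any position, so it covers groups with several factors of type $E_8$.

Three conventions should be noted. Stabilizers act on the left in all coset spaces. The inner coset spaces in $A_{ij}$ are formed inside $I_i^\perp$, as in their Theorem C. The group $\Omega$ is the one in \cite[\S2.2]{GGKPS}; in their introduction the pairing of its roots with $\beta$ has the opposite sign.

Finally, Theorem~\ref{thm:D} is the global statement behind \cite[Theorem G]{GGKPS}. That theorem is phrased through local components by means of the known comparison of local and global wave-front sets, which we do not reprove. The restriction on $\Pi$ cannot be dropped, since cusp forms on $\GL_2$ are minimal.

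\end{document}
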